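\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\app}{\mathrm{app}}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\per}{\mathrm{per}}

\title[Long wave limits in periodic media]{Validity and failure of the long wave limits for a spatially periodic Boussinesq model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We justify the KdV, the Burgers, and the Whitham approximation for a Boussinesq model with bounded measurable periodic coefficients. No symmetry is assumed. The results cover all amplitude scalings between the Whitham and the KdV regime, counter-propagating waves, and profiles in $H^s$ for every $s>3/2$. The Whitham approximation may be large, provided that it stays in the interval of linearly stable states. We also show that the low regularity theory of the homogeneous equation does not extend to periodic media. Stability of the KdV limit in $L^2$ fails for an open set of smooth media accumulating at the homogeneous one, and in certain even media it fails in $H^s$ for small $s>0$. The proofs use nonlinear correctors, energy estimates for the exact solutions, and resonances of Bloch waves.
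\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Long waves in a periodic medium do not resolve the individual cells. Depending on their amplitude, they are expected to obey a Korteweg-de Vries (KdV) equation, an inviscid Burgers equation, or a Whitham system with effective coefficients. We ask for which media and for which data this is true in the model
\begin{equation}\label{model}
\p_t^2u=\p_x(a\,\p_xu)-\p_x^2(b\,\p_x^2u)+\p_x(c\,\p_x(u^2)),\qquad x\in\R,
\end{equation}
of Bauer, D\"ull, and Schneider \cite{BDS}. The coefficients $a,b,c\in L^\infty(\R)$ are real and $2\pi$-periodic, and $a,b$ are bounded below by a positive constant. We write \eqref{model} as the system
\begin{equation}\label{sys}
u_t=v_x,\qquad v_t=B(u)u_x,\qquad B(u)=a+2cu-\p_xb\,\p_x,
\end{equation}
for $z=(u,v)$. It is locally well-posed in $H^1\times L^2$, see Appendix \ref{appA}.

\subsection{The formal approximations}

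Let $\langle\cdot\rangle$ be the mean over one period. Let $I$ be the set of constants $U$ for which $B(U)$ is positive definite on periodic functions. The lowest eigenvalue of $B(U)$ is concave in $U$, so $I$ is an open interval containing $0$. For $U\in I$ define periodic functions $q(U,\cdot)$, $g(U,\cdot)$ and a number $h(U)>0$ by
\begin{equation}\label{cell}
B(U)q=1,\qquad h=1/\langle q\rangle,\qquad 1+g_x=hq,\qquad \langle g\rangle=0 .
\end{equation}
The lowest Bloch eigenvalue of $-\p_xB(0)\p_x$ has an expansion $\sigma^2l^2+\mu l^4+O(l^6)$, where $\sigma=h(0)^{1/2}$, see Section \ref{secder}. We put $\nu=h'(0)/2=\langle c\,(1+g_x(0,\cdot))^2\rangle$.

For $\alpha\in(0,2]$ the approximation of $z$ is
\begin{equation}\label{appK}
Z_\app(x,t)=\eps^\alpha\sum_\pm A_\pm\big(\eps(x\mp\sigma t),\eps^{1+\alpha}t\big)\,(1,\mp\sigma),
\end{equation}
where $0<\eps\ll1$ and
\begin{equation}\label{amp}
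\pm2\sigma\,\p_TA_\pm+\nu\,\p_X(A_\pm^2)-\mu_\alpha\,\p_X^3A_\pm=0 .
\end{equation}
Here $\mu_2=\mu$ (KdV) and $\mu_\alpha=0$ for $\alpha<2$ (Burgers). For $\alpha=0$ we take $Z_\app(x,t)=(\mathcal U,\mathcal V)(\eps x,\eps t)$, with a solution of the Whitham system
\begin{equation}\label{whit}
\p_T\,\mathcal U=\p_X\mathcal V,\qquad \p_T\mathcal V=h(\mathcal U)\,\p_X\mathcal U .
\end{equation}

\subsection{Earlier approximation results}

The three approximations were justified for \eqref{model} in \cite[Theorems 5.1--5.3]{BDS}, and we know of no later improvement for this model. There the coefficients are smooth and even, and the existence of a solution near the approximation is shown. The KdV theorem concerns one wave in $H^6$. The Burgers theorem concerns one wave in $H^4$ and only $\alpha=1$, since the method needs arbitrarily many correction terms as $\alpha\to0$ or $\alpha\to2$. The Whitham theorem needs a profile which is small in $H^4$. Other models with the resonances of periodic media are treated in \cite{CS,BCS}. For the Gross-Pitaevskii equation, which has constant coefficients, all scalings have recently been covered in \cite{ST} by higher order approximations of sufficiently smooth profiles.

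For constant coefficients the KdV limit is now understood at very low regularity. Hong and Yang \cite{HY} treat families of data which, after rescaling, are bounded in $H^s$ for some $s>0$. Hong and Jang \cite{HJ} extend this to logarithmically long times. Harrop-Griffiths \cite{HG} reaches $H^{-1/2}$ by means of a Lipschitz estimate for the rescaled flow which is uniform in $\eps$. It is natural to ask whether these results survive in a periodic medium.

\subsection{The results}

Let $P_k$ be the sharp Fourier cut-off to wave numbers in $[-k,k]$. For $Z=(U,V)$ we set
$$
\cG(Z)=\big(U+g(U,x)U_x,\;V\big).
$$
We consider all initial data in the ball
\begin{equation}\label{init}
\|z(0)-\cG(P_1Z_\app(0))\|_{H^2\times H^1}\le\eps^{1+\alpha+\kappa},
\end{equation}
where $\kappa>0$ is arbitrary. Put $\theta=1$ for $\alpha=2$. For $0<\alpha<2$ put $\theta=\min\{\alpha/2,2-\alpha\}$ in general, and $\theta=\min\{\alpha,2-\alpha\}$ if one of $A_\pm$ vanishes.

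\begin{theorem}\label{thK}
Let $\alpha\in(0,2]$, $s\in(3/2,4]$, and $M,\kappa>0$. There exist $\eps_0,\gamma,C>0$ such that the following holds for $\eps\in(0,\eps_0)$ and $T_0\le\gamma|\ln\eps|$. Let $A_\pm\in C([0,T_0],H^s)$ be solutions of \eqref{amp} of norm at most $M$. Then every solution of \eqref{sys} with \eqref{init} exists on $[0,T_0/\eps^{1+\alpha}]$, and on this interval
$$
\|z(t)-Z_\app(t)\|_{H^{\min\{s,2\}}\times H^1}\le Ce^{CT_0}\,\eps^{\alpha-1/2}\,\eps^{\theta(s-1)/3}.
$$
\end{theorem}

\begin{theorem}\label{thW}
Let $\alpha=0$, $s\in(3/2,2]$, $M,\kappa>0$, and let $J_0\subset I$ be compact. There exist $\eps_0,\gamma,C>0$ such that the following holds for $\eps\in(0,\eps_0)$ and $T_0\le\gamma|\ln\eps|$. Let $(\mathcal U,\mathcal V)\in C([0,T_0],H^s\times H^s)$ be a solution of \eqref{whit} of norm at most $M$, where $\mathcal U$ takes values in $J_0$. Then every solution of \eqref{sys} with \eqref{init} exists on $[0,T_0/\eps]$, and on this interval
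$$
\|z(t)-Z_\app(t)\|_{H^s\times H^1}\le Ce^{CT_0}\,\eps^{-1/2}\,\eps^{s-1}.
$$
\end{theorem}

The factor $\eps^{\alpha-1/2}$ is the size of $Z_\app$ in $L^2$, and for small $\gamma$ the remaining factors tend to zero. The rates of \cite{BDS} are recovered at the upper ends of the ranges of $s$. For instance, KdV profiles in $H^4$ give the error $\eps^{5/2}$ in $H^2$. This rate is optimal whenever $a$ is not constant, since then the corrector in \eqref{init} has this size. If $\mu\ne0$, KdV solutions in $H^2$, $H^3$, or $H^4$ are bounded for all times \cite{BS}, so Theorem \ref{thK} reaches times of order $\eps^{-3}|\ln\eps|$. The range $s>3/2$ is that of the classical local theory for the Burgers and Whitham equations.

The question raised above has a negative answer, already for $A_\pm=0$.

\begin{theorem}\label{thF}
Fix $k\in\mathbb N$. In each of the following cases there are solutions $z_\eps$ of \eqref{sys} and times $t_\eps=o(\eps^{-3})$ with the stated behavior as $\eps\to0$.

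{\rm a)} For all $(a,b,c)$ in a set of smooth media which is relatively open in $L^\infty$ and has $(1,1,1)$ in its closure,
$$
\eps^{-3/2}\|z_\eps(0)\|_{H^k\times H^k}\to0,\qquad \eps^{-3/2}\|u_\eps(t_\eps)\|_{L^2}\to\infty .
$$

{\rm b)} For certain smooth even media and some $s_0>0$,
$$
\|z_\eps(0)\|_{H^k\times H^k}\le C\eps^{3/2+s_0},\qquad \|u_\eps(t_\eps)\|_{L^2}\ge C^{-1}\eps^{3/2-s_0}.
$$
\end{theorem}

The rescaled data $\eps^{-2}z_\eps(X/\eps,0)$ tend to zero in $L^2$ in case a), and in $H^s$ for $s<s_0$ in case b). Hence neither the theorems of \cite{HY,HJ} nor the uniform Lipschitz estimate of \cite{HG} hold for general periodic media.

Our energies are those of \cite{BDS}, but with $B$ evaluated at the exact solution. The estimates then close as soon as $u_x$ and $u_t$ are $O(\eps^{1+\alpha})$ locally. We obtain this bound by interpolation, so that any algebraic smallness of the relative error suffices and no higher order approximations are needed. The use of data with small time derivatives goes back to \cite{KM,BK}, and the dyadic regularization to \cite{BS}. Bloch waves are used as in linear long-time homogenization, cf.\ \cite{DLS,BG}, and counter-propagating waves are decoupled by correctors, cf.\ \cite{SW,BC}. Resonances have been used before to disprove other amplitude equations, cf.\ \cite{Sch,HS}.

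\medskip
{\bf Notation.} We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the pairing of $L^2(\R)$. The spaces $\cX^0=L^2\times H^{-1}$, $\cX^{1/2}=H^1\times L^2$, $\cX^1=H^2\times H^1$ have the norms $\|\cdot\|_0$, $\|\cdot\|_{1/2}$, $\|\cdot\|_1$. Constants $C$, and those implied by $\lesssim$, do not depend on $\eps$ or $T_0$. Finally,
$$
\delta=\eps^\alpha,\qquad \rho=\delta\eps^{-1/2},\qquad \bar s=\min\{s,2\}.
$$

\section{Derivation of the amplitude equations}\label{secder}

We first reduce \eqref{sys} to a system with constant coefficients. The linear terms are reduced exactly, and the nonlinear terms to leading order.

\subsection{Spectral properties}

Let $L_l$ be the operator defined by the form $\langle a|(\p_x+il)\phi|^2+b|(\p_x+il)^2\phi|^2\rangle$ on $H^2_\per$. The kernel of $L_0$ consists of the constants. By analytic perturbation theory for forms \cite[VII.4]{Kato} there is an $l_0\in(0,1/2)$ such that for $|l|\le l_0$ the lowest eigenvalue $\lambda(l)$ is simple. It depends analytically on $l$, and so does the eigenfunction $\phi(l)\in H^2_\per$ with $\langle\phi\rangle=1$. Complex conjugation shows that $\lambda$ is even. Hence $\Lambda(l)=\lambda(l)/l^2$ is even and analytic. We use the same letter for the Fourier multiplier with this symbol.

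\begin{lemma}\label{lemB}
We have $\Lambda(0)=\sigma^2$. On real $L^2$ functions with Fourier support in $[-l_0,l_0]$ there are real linear operators $\Phi,\Psi$ with
\begin{gather*}
\p_x\Psi F=\Phi F_x,\qquad B(0)\p_x\Phi F=\Psi\Lambda F_x,\\
\|\Phi F-F-g(0,x)F_x\|_{H^2}+\|\Psi F-F\|_{H^2}\lesssim\|F_{xx}\|.
\end{gather*}
\end{lemma}

\begin{proof}
Let $\chi(l)$ be the periodic function with Fourier coefficients $\chi_0=1$ and $\chi_j=l\phi_j/(j+l)$ for $j\neq0$. Then $(\p_x+il)\chi=il\phi$, and $\chi=1+O(l^2)$ in $H^2_\per$. The periodic distribution $f=e^{-ilx}B(0)\p_x(e^{ilx}\phi)$ satisfies $(\p_x+il)f=-\lambda\phi$, so that $f=il\Lambda\chi$. Write $\phi=1+ilg_1+O(l^2)$. At order $l$ we find $B(0)(1+g_1')=\Lambda(0)$. By \eqref{cell} this gives $\Lambda(0)=\sigma^2$ and $g_1=g(0,\cdot)$. Now let $\Phi$ and $\Psi$ act on Fourier integrals by $e^{ilx}\mapsto e^{ilx}\phi(l)$ and $e^{ilx}\mapsto e^{ilx}\chi(l)$. The estimate follows from Plancherel's theorem for the Bloch transform.
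\end{proof}

\subsection{The nonlinear corrector}

Fix a compact interval $J\subset I$ whose interior contains $0$ and, if $\alpha=0$, also $J_0$. We call $Z=(U,V)$ a \emph{long wave} if $U$ takes values in $J$, if $\widehat Z$ is supported in $[-1,1]$, and if
$$
\|(1+k^2/\eps^2)^{\bar s/2}\widehat Z(k)\|\lesssim\rho .
$$
Since $\bar s>3/2$, long waves satisfy
\begin{equation}\label{lw}
\begin{gathered}
\|Z\|_\infty\lesssim\delta,\qquad\|Z_x\|_\infty\lesssim\eps\delta,\qquad\|Z_x\|\lesssim\eps\rho,\\
n=n(Z):=\|Z_{xx}\|+\eps^2\rho\lesssim\eps^{\bar s}\rho=\eps^{\bar s-1/2}\delta .
\end{gathered}
\end{equation}
Because of the Fourier support, higher derivatives are bounded by lower ones.

\begin{lemma}\label{lemC}
For a long wave put $G=U+g(U,x)U_x$ and $G_0=U+g(0,x)U_x$. Then
\begin{align*}
\|B(G)G_x-h(U)U_x\|_{H^{-1}}&\lesssim n,\\
\|B(G)G_x-B(0)\p_xG_0-(h(U)-\sigma^2)U_x\|_{H^{-1}}&\lesssim\delta n .
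\end{align*}
\end{lemma}

\begin{proof}
By \eqref{cell}, $\varphi=1+g_x$ and $b\varphi_x$ are smooth functions of $U$ with values in $W^{1,\infty}_\per$. Subscripts on $g$ and $\varphi$ denote partial derivatives. We call a remainder any finite sum of terms $F(U,x)\,m$, where $F$ and $F_U$ are bounded, and $m$ is $U_{xx}$, $U_{xxx}$, or a product of at least two derivatives of $U$. Up to remainders,
\begin{gather*}
(a+2cG)G_x=(a+2cU)\varphi U_x,\qquad bG_{xx}=b\varphi_xU_x,\\
\tfrac{d}{dx}(b\varphi_xU_x)=(b\varphi_x)_xU_x .
\end{gather*}
Since $B(U)\varphi=h(U)$ for frozen $U$, we get $B(G)G_x=h(U)U_x+R_1+\p_xR_2$ with remainders $R_1,R_2$. By \eqref{lw} their linear monomials are $O(n)$ in $L^2$, and the products are $O(\eps^2\delta\rho)=O(\delta n)$. This proves the first estimate. The same computation yields $B(0)\p_xG_0$ if we delete the products and set $U=0$ in all coefficients. The second estimate follows since $|F(U,x)-F(0,x)|\lesssim\delta$.
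\end{proof}

The two lemmas lead to the effective system $\res(Z)=0$, where
\begin{equation}\label{eff}
\res(Z)=\big(U_t-V_x,\;\;V_t-\Lambda U_x-(h(U)-\sigma^2)U_x\big).
\end{equation}
Replacing $\Lambda$ by $\sigma^2$ gives \eqref{whit}. Inserting $\Lambda\approx\sigma^2-\mu\p_x^2$ and $h(U)\approx\sigma^2+2\nu U$, and separating the two directions, gives \eqref{amp}. The next section makes these steps quantitative.

\section{Estimates for the residual}

The residual of \eqref{sys} is $\Res(z)=(u_t-v_x,\,v_t-B(u)u_x)$.

\begin{lemma}\label{lemR}
Let $Z(t)$ be a $C^1$ curve of long waves with Fourier support in $[-l_0,l_0]$, and let
$$
\tilde z=\big(\Phi U+(g(U,x)-g(0,x))U_x,\;\Psi V\big).
$$
Then $\|\tilde z-\cG(Z)\|_1\lesssim n$ and $\|\Res(\tilde z)\|_0\lesssim\|\res(Z)\|+\delta n$.
\end{lemma}

\begin{proof}
The first bound is contained in Lemma \ref{lemB}. The first component of $\Res(\tilde z)$ is $\Phi\,\res_1+\p_t[(g(U,x)-g(0,x))U_x]$. It is estimated by inserting $U_t=V_x+\res_1$ and using \eqref{lw}.

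For the second component write $\tilde u=G+e$ with $e=\Phi U-G_0$. Then $\|e\|_{H^2}\lesssim n\lesssim\delta$ and $\|G\|_{W^{1,\infty}}\lesssim\delta$. Put $H=(h(U)-\sigma^2)U_x$. Lemmas \ref{lemB} and \ref{lemC} give
\begin{align*}
B(\tilde u)\tilde u_x&=\Psi\Lambda U_x+\big[B(G)G_x-B(0)\p_xG_0\big]+c\,\p_x(2Ge+e^2)\\
&=\Psi\Lambda U_x+H+O(\delta n)\qquad\text{in }H^{-1}.
\end{align*}
Since $V_t-\Lambda U_x=P_{l_0}(\res_2+H)$, the second component is
$$
\Psi P_{l_0}\res_2+(\Psi P_{l_0}-1)H+O(\delta n).
$$
Finally $\|(\Psi P_{l_0}-1)H\|\lesssim\|H_x\|\lesssim\delta n$.
\end{proof}

From now on $r=\eps^{\theta(s-1)/3}$ if $\alpha>0$, and $r=\eps^{s-1}$ if $\alpha=0$. In both cases $\eps\le\eps^{\bar s-1}\le r$, and so $\delta n\lesssim r\eps\delta\rho$.

\begin{lemma}\label{lemA}
Under the assumptions of Theorem \ref{thK} or \ref{thW} there is a $C^1$ curve of long waves $Z(t)$, $t\in[0,T_0/(\eps\delta)]$, with Fourier support in $[-l_0,l_0]$ and
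$$
\|Z-Z_\app\|\lesssim r\rho,\qquad \|\res(Z)\|\lesssim r\eps\delta\rho .
$$
\end{lemma}

\begin{proof}
{\bf The Whitham case.} Take $Z=P_{l_0}Z_\app$. Then $\|Z-Z_\app\|_{H^1}\lesssim\eps^s\rho$ and $\res_1=0$. With the primitive $\mathcal H$ of $h$ vanishing at $0$,
$$
\res_2=\p_x(P_{l_0}-1)\mathcal H(U_\app)+\p_x\big(\mathcal H(U_\app)-\mathcal H(U)\big)-(\Lambda-\sigma^2)U_x .
$$
Each term is $O(\eps^s\rho)$ in $L^2$. For the first one we use that $\mathcal H(\mathcal U)$ is bounded in $H^s$.

{\bf The KdV and the Burgers case.} Here norms and cut-offs refer to $X=\eps x$. Let $N=\eps^{-\theta/3}$ and $N_k=N^{\max\{k-s,0\}}$. We regard $A_\pm$ as evaluated at $(X\mp\sigma\eps t,T)$, with $T=\eps\delta t$, and put
\begin{gather*}
F_\pm=P_NA_\pm,\qquad\Theta_\pm=\p_X^{-1}(1-P_\delta)F_\pm,\\
C_\pm=-\frac1{4\sigma^2}\Big(\nu F_\mp^2-\mu_\alpha\p_X^2F_\mp+2\nu\,\p_X(F_\pm\Theta_\mp)\Big),\qquad W_\pm=F_\pm+\delta C_\pm,\\
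U=\delta(W_++W_-),\qquad V=\sigma\delta(W_--W_+).
\end{gather*}
We have $\|F_\pm\|_{H^k}\lesssim N_k$, and \eqref{amp} gives $\|\p_TF_\pm\|_{H^1}\lesssim N_4$. By the Cauchy-Schwarz inequality in Fourier space,
$$
\|P_\delta f\|_\infty+\delta\|\p_X^{-1}(1-P_\delta)f\|_\infty\lesssim\delta^{1/2}\|f\|.
$$
Products of a $+$ and a $-$ term occur only if both waves are present, and then $\delta^{1/2}\le\eps^\theta$. Moreover $\delta\le\eps^\theta$, and $\delta N\le\eps$ if $\mu_\alpha\ne0$. The usual product estimates therefore give, for $k\ge1$,
\begin{equation}\label{corr}
\begin{gathered}
\|\delta C_\pm\|_{H^k}\lesssim\eps^\theta N_{k+1}\le N_k,\qquad \|\delta\p_TC_\pm\|\lesssim\eps^\theta N_4,\\
\|\p_X(F_\pm P_\delta F_\mp)\|\lesssim\eps^\theta .
\end{gathered}
\end{equation}
So $Z$ is a long wave, its Fourier support with respect to $x$ lies in $[-2\eps N,2\eps N]$, and it is $O(r\rho)$-close to $Z_\app$.

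Let $\mathcal R_\pm=(\res_1\mp\res_2/\sigma)/(2\eps\delta^2)$, and let $D_\pm=\eps^{-1}\p_t\pm\sigma\p_X$ act at frozen $T$. Then
$$
\mathcal R_\pm=\p_TF_\pm+D_\pm C_\pm+\delta\p_TC_\pm\pm\frac{(\Lambda-\sigma^2)U_x+(h(U)-\sigma^2)U_x}{2\sigma\eps\delta^2}.
$$
We replace the last fraction by
$$
\frac1{2\sigma}\p_X\big(\nu(F_++F_-)^2-\mu_\alpha\p_X^2(F_++F_-)\big).
$$
In the nonlinear part this costs $O(\delta+\|\delta C_\pm\|_{H^1})$. In the linear part it costs $O(\eps^{2-\alpha}N_3)$ if $\alpha<2$, and $O(\eps N_4+\|\delta C_\pm\|_{H^3})$ if $\alpha=2$. All these errors are $O(\eps^\theta N_4)$. By construction,
$$
D_\pm C_\pm=\mp\frac1{2\sigma}\p_X\big(\nu F_\mp^2-\mu_\alpha\p_X^2F_\mp+2\nu F_\pm(1-P_\delta)F_\mp\big).
$$
With \eqref{amp} and \eqref{corr} we arrive at
$$
\mathcal R_\pm=\pm\frac\nu{2\sigma}\p_X\big(F_\pm^2-P_N(A_\pm^2)\big)+O(\eps^\theta N_4)=O(N^{1-s}+\eps^\theta N^{4-s})=O(r).
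$$
Returning to the variable $x$ contributes the factor $\eps^{-1/2}$.
\end{proof}

\section{The error estimates}

Let $\|f\|_\ul=\sup_y\|f\|_{L^2(y,y+1)}$, which is bounded by both $\|f\|$ and $\|f\|_\infty$. Sobolev's inequality on unit intervals and duality give
\begin{equation}\label{prod}
\|fF\|\lesssim\|f\|_\ul\|F\|_{H^1},\qquad\|fF\|_{H^{-1}}\lesssim\|f\|_\ul\|F\|.
\end{equation}
For $z=(u,v)\in\cX^1$ we put $p=B(u)u_x$ and
\begin{gather*}
\cB(z)=\|u_x\|_\ul+\|v_x\|_\ul,\qquad \cE(z)=\|u_x\|_{H^1}+\|v_x\|,\\
\cN(z)=\|p_x\|+\|v_{xx}\|_{H^1}.
\end{gather*}
Along solutions $p_x=u_{tt}$ and $v_{xx}=u_{tx}$.

\subsection{The energies}

We call $u$ \emph{admissible} if $\|u-U\|_\infty\le d$ for some $U$ with values in $J$ and $\|U_x\|_\infty\le d$. The constant $d>0$ is fixed by the next lemma.

\begin{lemma}\label{lemP}
If $d$ is small, then uniformly for admissible $u$ the form $(B(u)f,f)$ is equivalent to $\|f\|_{H^1}^2$, and $\|B(u)^{-1}F\|_\ul\lesssim\|F\|_\ul$ for $F\in L^2$.
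\end{lemma}

\begin{proof}
For constants $U\in J$ we have $B(U)\ge e_0>0$ on periodic functions. Applying this to $(\sum_jf(x+2\pi j)^2)^{1/2}$ shows $(B(U)f,f)\ge e_0\|f\|^2$ on the line. Take a partition $\sum\chi_i^2=1$ with supports of length $\ell$ and $\sum(\chi_i')^2\lesssim\ell^{-2}$. Then
\begin{align*}
(B(u)f,f)&=\sum_i(B(u)\chi_if,\chi_if)-\int b\sum_i(\chi_i')^2f^2\\
&\ge\big(e_0-Cd(1+\ell)-C\ell^{-2}\big)\|f\|^2 .
\end{align*}
We choose first $\ell$ and then $d$. The lower bound on $b$ gives the first claim.

Now let $f=B(u)^{-1}F$ and $\varphi=e^{-\beta_0|x-y|}$. We have $(B(u)\varphi f,\varphi f)=(\varphi F,\varphi f)+\beta_0^2\int b\varphi^2f^2$. For small fixed $\beta_0$ this yields $\|\varphi f\|\lesssim\|\varphi F\|\lesssim\|F\|_\ul$, uniformly in $y$.
\end{proof}

The term classical solution is explained in Appendix \ref{appA}, where the differentiations in the next proof are justified.

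\begin{lemma}\label{lemE}
Let $z$ be a classical solution on $[0,t_1]$ with $u$ admissible and $\cB(z)\le\beta$, where $\beta$ is sufficiently small. With $D=Ce^{C\beta t_1}$ the following holds on $[0,t_1]$.

{\rm a)} If $\tilde z\in C([0,t_1],\cX^1)\cap C^1([0,t_1],\cX^0)$ and $\cB(\tilde z)\le\beta$, then
$$
\|z-\tilde z\|_0\le D\Big(\|z(0)-\tilde z(0)\|_0+\int_0^{t_1}\|\Res(\tilde z)\|_0\,dt\Big).
$$

{\rm b)} $\cE(z)\le D\,\cE(z(0))$ and $\cN(z)\le D\big(\cN(z(0))+\beta\,\cE(z(0))\big)$.

{\rm c)} If $\tilde z$ is a classical solution with $\cB(\tilde z)+\cN(\tilde z)\le\beta$, then $\|z-\tilde z\|_1\le D\|z(0)-\tilde z(0)\|_1$.
\end{lemma}

\begin{proof}
Both estimates below concern the linear system
\begin{equation}\label{lin}
w_t=y_x-f_1,\qquad y_t=B(u)w_x+2c\phi w-f_2 .
\end{equation}

a) The difference $(w,y)=z-\tilde z$ solves \eqref{lin} with $\phi=\tilde u_x$ and $f=\Res(\tilde z)$. Let $Y=B(u)^{-1}y$ and $E_0=\frac12\|w\|^2+\frac12(y,Y)$, which is equivalent to $\|(w,y)\|_0^2$. The terms $(w,y_x)$ and $(B(u)w_x,Y)$ cancel, so
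$$
\dot E_0=2\int c\phi wY-\int cu_tY^2-(f_1,w)-(f_2,Y).
$$
By \eqref{prod} this is at most $C\beta E_0+C\|f\|_0E_0^{1/2}$, and Gronwall's inequality applies.

For the remaining parts $f=0$. The energy
$$
E_1=\tfrac12\|y_x\|^2+\tfrac12(B(u)w_x,w_x)+2\int c\phi ww_x
$$
satisfies, because $(y_x,y_{xt})=-(w_{xt},y_t)$,
\begin{equation}\label{E1}
\dot E_1=\int cu_tw_x^2+2\int c(\phi_tw+\phi y_x)w_x .
\end{equation}

b) The choice $(w,y)=z$, $\phi=0$ gives the bound on $\cE$. Next take $(w,y)=z_t=(v_x,p)$ and $\phi=u_x$. Then
$$
\dot E_1=3\int cv_xv_{xx}^2+2\int cu_xp_xv_{xx}=O(\beta\cN^2).
$$
The last term of $E_1$ is $O(\beta\cE\cN+\beta\cN^2)$, and the other two are equivalent to $\cN^2$. Hence
$$
\cN(t)^2\lesssim\cN(0)^2+\beta^2\sup\cE^2+\beta\int_0^t\cN^2,
$$
which gives the claim.

c) Take $(w,y)=z-\tilde z$ and $\phi=\tilde u_x$. Then $\|\phi\|_\ul\le\beta$ and $\|\phi_t\|=\|\tilde v_{xx}\|\le\beta$. So $E_0+E_1$ is equivalent to $\|(w,y)\|_1^2$, and its derivative is $O(\beta(E_0+E_1))$.
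\end{proof}

\subsection{Interpolation and slow initial data}

The function $u_x$ oscillates with the medium, but the flux $p$ does not. This allows us to recover $\cB$ from a weak norm and $\cN$.

\begin{lemma}\label{lemI}
Let $z,\tilde z\in\cX^1$ with $u$ admissible, and let $0<k\le1$. If
$$
\|z-\tilde z\|_0\le\Xi,\qquad\cN(z)+\cN(\tilde z)\le k^2\Xi,\qquad\cB(\tilde z)\le k,
$$
then $\cB(z-\tilde z)\lesssim k^{3/2}\Xi$ and $\|u-\tilde u\|_\infty\lesssim k^{1/2}\Xi$.
\end{lemma}

\begin{proof}
Let $(w,y)=z-\tilde z$. Splitting the Fourier integral at the wave number $k$ gives $\|y_x\|_\infty\lesssim k^{3/2}\Xi$.

Put $f=p-\tilde p=B(u)w_x+e$, where $e=2cw\tilde u_x$. By \eqref{prod}, $\|e\|_{H^{-1}}\lesssim k\Xi$. Therefore
$$
\|w_x\|_{H^1}^2\lesssim(B(u)w_x,w_x)=-(f_x,w)-(e,w_x)\lesssim k^2\Xi^2+k\Xi\|w_x\|_{H^1}.
$$
It follows that $\|w_x\|_{H^1}+\|f\|_{H^{-1}}\lesssim k\Xi$. This gives $\|w\|_\infty\lesssim k^{1/2}\Xi$, and then $\|e\|_\ul\lesssim k^{3/2}\Xi$. Since $\|f_x\|\le k^2\Xi$, another splitting at $k$ gives $\|f\|_\infty\lesssim k^{3/2}\Xi$. Now apply Lemma \ref{lemP} to $w_x=B(u)^{-1}(f-e)$.
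\end{proof}

\begin{lemma}\label{lemS}
For small $\eps$ and every long wave $Z$ there is a $\cP(Z)\in\cX^1$ with
$$
\|\cP(Z)-\cG(Z)\|_1+\cN(\cP(Z))\lesssim n(Z).
$$
In particular, $\cB(\cP(Z))\lesssim\eps\delta$ and $\cE(\cP(Z))\lesssim\eps\rho$.
\end{lemma}

\begin{proof}
We take $\cP(Z)=(u,V)$, where $u=G+w$ solves
\begin{equation}\label{prep}
\p_x(B(u)u_x)=\p_x(h(U)U_x)+w .
\end{equation}
With $f=B(G)G_x-h(U)U_x$ this equation reads
$$
(1-\p_xB(G)\p_x)w=\p_x(f+2cwG_x+2cww_x).
$$
The function $G$ is admissible. By the Lax-Milgram theorem the operator on the left has a uniformly bounded inverse from $H^{-2}$ to $H^2$. We have $\|f\|_{H^{-1}}\lesssim n$ by Lemma \ref{lemC}, and $\|G_x\|_\infty+n\lesssim\eps\delta$. So the contraction principle gives a solution with $\|w\|_{H^2}\lesssim n$. Then \eqref{prep} shows $\|p_x\|\lesssim n$. The remaining bounds follow from \eqref{lw}.
\end{proof}

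\subsection{Proof of Theorems \ref{thK} and \ref{thW}}

Let $Z$ be as in Lemma \ref{lemA}, let $\tilde z$ be as in Lemma \ref{lemR}, and let $Z_0=P_1Z_\app(0)$. We write $D$ for constants of the form $Ce^{CT_0}$. Since $D\le C\eps^{-C\gamma}$, we can choose $\gamma$ so small that each of the finitely many products of $D$ with a positive power of $\eps$ occurring below tends to zero.

{\bf Step 1: a chain of solutions.} Put $k_j=2^{-j}$ and $\Xi_j=(\eps/k_j)^{\bar s}\rho$. Let $m\ge0$ be the largest index with $\Xi_m\le r\rho$. Then $\Xi_m$ is comparable to $r\rho$, and $\eps/k_m\le r^{1/\bar s}$. Since $\bar s>3/2$,
\begin{equation}\label{sum}
\sum_{j\le m}k_j^{3/2}\Xi_j\lesssim\eps\delta\,r^{1-3/(2\bar s)},\qquad\sum_{j\le m}k_j^{1/2}\Xi_j\lesssim\delta\,r^{1-1/(2\bar s)}.
\end{equation}
Let $Z'$ be $Z_0$ or $Z(t)$, and let $j\le m$. We have $\|Z'-P_{k_j}Z'\|\lesssim\Xi_j$ and $\|Z'-P_{k_j}Z'\|_\infty\lesssim k_j^{1/2}\Xi_j=o(1)$. So $P_{k_j}Z'$ is again a long wave, and $n(P_{k_j}Z')\lesssim k_j^2\Xi_j$. On long waves the map $\cG$ is Lipschitz in $L^2$. Lemma \ref{lemS} therefore gives
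\begin{equation}\label{data}
\|\cP(P_{k_j}Z')-\cG(Z')\|_0\lesssim\Xi_j,\qquad\cN(\cP(P_{k_j}Z'))\lesssim k_j^2\Xi_j .
\end{equation}
For $0\le j\le m$ let $z_j$ be the classical solution with $z_j(0)=\cP(P_{k_j}Z_0)$. We also introduce the curve $\bar z(t)=\cP(P_{k_m}Z(t))$, which is only used at fixed times. Choose $C_0$ such that $\cB(z_j(0))$, $\cB(\bar z)$, and $\cB(\tilde z)$ are at most $C_0\eps\delta$.

{\bf Step 2: the bootstrap.} Suppose that on an interval $[0,t_1]$ with $t_1\le T_0/(\eps\delta)$ all $z_j$ exist and satisfy
\begin{equation}\label{boot}
\cB(z_j)\le2C_0\eps\delta,\qquad\|u_j-U\|_\infty\le d .
\end{equation}
At $t=0$ this holds with strict inequalities. We apply Lemma \ref{lemE} with $\beta=2C_0\eps\delta$. Note that $\beta\,\cE(z_j(0))\lesssim\eps^2\rho\le k_j^2\Xi_j$ and $\int_0^{t_1}\|\Res(\tilde z)\|_0\,dt\lesssim T_0r\rho$. With \eqref{data} and $\|Z_0-Z(0)\|\lesssim r\rho$ we obtain
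\begin{equation}\label{chain}
\begin{gathered}
\cE(z_j)\le D\eps\rho,\qquad\cN(z_j)\le Dk_j^2\Xi_j,\\
\|z_j-z_{j+1}\|_0\le D\Xi_j\quad(j<m),\qquad\|z_m-\tilde z\|_0\le D\Xi_m .
\end{gathered}
\end{equation}
By \eqref{data} and Lemma \ref{lemR}, also $\|z_m-\bar z\|_0\le D\Xi_m$.

Since $\beta\le k_m$ for small $\eps$, Lemma \ref{lemI} applies to each pair $(z_j,z_{j+1})$ with $k=k_j$, and to $(z_m,\bar z)$ with $k=k_m$. Summing with \eqref{sum} yields
\begin{align*}
\cB(z_j)&\le\eps\delta\big(C_0+Dr^{1-3/(2\bar s)}\big),\\
\|u_j-U\|_\infty&\le\|\bar u-U\|_\infty+Dr^{1-1/(2\bar s)}=o(1).
\end{align*}
This improves \eqref{boot}. By \eqref{chain} the $z_j$ stay bounded in $\cX^1$, so they can be continued. Hence \eqref{boot} and \eqref{chain} hold on all of $[0,T_0/(\eps\delta)]$.

For the member $z_0$ of the chain we have $\|z_0-\tilde z\|_0\le Dr\rho$. Moreover $\|\tilde z-Z\|_0+\cE(Z)\lesssim\eps\rho$ and $\cE(z_0)\le D\eps\rho$. Thus
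\begin{equation}\label{top}
\|z_0-Z\|_1\le Dr\rho,\qquad\cN(z_0)\le D\eps^{\bar s-1/2}\delta\le\eps\delta .
\end{equation}

{\bf Step 3: general data.} Let $\kappa'=\min\{\kappa,\bar s-3/2\}$. By Lemma \ref{lemS}, data with \eqref{init} satisfy $\|z(0)-z_0(0)\|_1\lesssim\eps^{1+\kappa'}\delta$. Assume first that $z$ is classical. As long as $\|z-z_0\|_1\le\eps\delta$, the function $u$ is admissible and $\cB(z)\lesssim\eps\delta$. Lemma \ref{lemE}\,c) then gives
$$
\|z-z_0\|_1\le D\eps^{1+\kappa'}\delta\le\eps\delta/2 .
$$
So $z$ exists and obeys this bound on the whole interval. The bound extends to all data in \eqref{init} by density, continuous dependence in $\cX^{1/2}$, and weak lower semicontinuity of the norm.

Since $\eps\delta\le r\rho$, \eqref{top} yields $\|z-Z\|_1\le Dr\rho$. Finally, $Z-Z_\app$ is $O(r\rho)$ in $L^2$, and $Z_x$ and $\p_xZ_\app$ are $O(\eps\rho)$ in $H^{\bar s-1}$. Both theorems follow. \qed

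\section{Failure of the KdV limit for rough data}

In this section the coefficients are smooth. We write \eqref{sys} as $z_t=\cA z+Q(z,z)$, with $\cA z=(v_x,B(0)u_x)$ and $Q(z,z')=(0,c\,\p_x(uu'))$.

\subsection{Modulated Bloch waves}

\begin{lemma}\label{lemG}
Let $\tilde z$ be smooth and compactly supported in $\R\times[0,t_*]$, and let
$$
S=\int_0^{t_*}\|\tilde u\|_{W^{1,\infty}}dt,\qquad R=\int_0^{t_*}\|\Res(\tilde z)\|_{1/2}\,dt .
$$
If $Ce^{CS}R<1/t_*$, then the solution with $z(0)=\tilde z(0)$ exists on $[0,t_*]$ and satisfies $\|z-\tilde z\|_{1/2}\le Ce^{CS}R$.
\end{lemma}

\begin{proof}
The group $e^{t\cA}$ is bounded on $\cX^{1/2}$. So $e=\|z-\tilde z\|_{1/2}$ satisfies $e(t)\lesssim R+\int_0^t(\|\tilde u\|_{W^{1,\infty}}+e)\,e$. Apply Gronwall's inequality as long as $e\le1/t_*$.
\end{proof}

On functions with $f(x+2\pi)=e^{2\pi il}f(x)$, the operator $\cA$ has compact resolvent and is skew-adjoint for $[z,z']=\langle u\overline{u'}\rangle+\langle v\overline{B(0)^{-1}v'}\rangle$. Its eigenvalues are $\pm i\omega$, where $\omega^2$ runs through the spectrum of $L_l$. The equation $(\p_t-\cA)(ye^{-i\omega t})=fe^{-i\omega t}$ with smooth $f$ has a smooth solution $y$ if $f$ is orthogonal to the kernel of $\cA+i\omega$.

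Let $\omega^2>0$ be a simple eigenvalue, with Bloch wave $w$ normalized by $\langle|w|^2\rangle=1$. The kernel is then spanned by $\zeta=(w,i\omega^{-1}B(0)w_x)$. With the commutator $\cA'=\cA x-x\cA$ we have
\begin{equation}\label{solv}
[\zeta,\zeta]=2,\qquad[\cA'\zeta,\zeta]=-2\omega'(l),\qquad[(0,f),\zeta]=-i\omega^{-1}\langle f\overline{w_x}\rangle .
\end{equation}
The second identity follows by differentiating $\cA\zeta=-i\omega\zeta$ with respect to $l$.

For $l=\omega=0$ the kernel consists of the constant vectors. With $q_0=q(0,\cdot)$ the solvability conditions are $\langle f_1\rangle=\langle q_0f_2\rangle=0$. On constants $\cA'(U,V)=(V,aU)$, and $\langle aq_0\rangle=1$.

\subsection{Proof of Theorem \ref{thF} a)}

We use a resonance of long and short waves in the sense of Benney \cite{Be}. Assume that for some $l$ there is a simple eigenvalue $\omega^2>0$ of $L_l$ with
\begin{equation}\label{LS}
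\omega'(l)=\sigma,\qquad4\omega^2\notin\operatorname{spec}L_{2l},\qquad\Gamma:=2\sigma^2\langle cq_0\,\p_x|w|^2\rangle\ne0 .
\end{equation}

{\bf The solutions.} Let $\eta=\eps^3$, $X=\eta x$, $T=\eta t$, and $\tilde z=\eta y_1+\eta^2y_2$, with
$$
y_1=\psi(X,T)\zeta(x)e^{-i\omega t}+\mathrm{c.c.}+(U,V)(X,T).
$$
The terms of order $\eta^2$ cancel if
$$
(\p_t-\cA)y_2=-\p_Ty_1+\cA'\p_Xy_1+Q(y_1,y_1),
$$
where $\p_t$, $\cA$, and $Q$ act at frozen $(X,T)$. The second harmonic is not resonant by \eqref{LS}. By \eqref{solv}, the solvability conditions for the first and the zeroth harmonic are
$$
\psi_T+\sigma\psi_X=-i\omega^{-1}\langle c|w_x|^2\rangle U\psi,\qquad U_T=V_X,\qquad V_T=\sigma^2U_X+\Gamma|\psi|^2 .
$$
Take the data $U=V=0$ and $\psi=\psi_0\in C_0^\infty((-1,1),\R)$. Then $|\psi|^2=\psi_0^2(X-\sigma T)$. The system can now be integrated along characteristics, and its solution is smooth and compactly supported in $X$. We find
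$$
V-\sigma U=\Gamma T\psi_0^2(X-\sigma T),\qquad|V+\sigma U|\le|\Gamma|\,\|\psi_0\|^2/(2\sigma).
$$

Given $j\in\mathbb N$, choose $\psi_0$ with $\|\psi_0\|\le1/j$ and $\|\psi_0^2\|\ge j^3$, and put $t_*=1/(j\eta)$. Then $\|U(\cdot,1/j)\|\ge j^2/C-C$, with $C$ independent of $j$. For fixed $j$ the residual and its derivatives are $O(\eta^3)$, and they are supported in $|x|\lesssim1/\eta$. Hence Lemma \ref{lemG} applies with $S=O(1)$ and $R=O(\eta^{3/2})$. As $\eta^{1/2}=\eps^{3/2}$, we obtain for $\eps\le\eps_j$
$$
\|z(0)\|_{H^k\times H^k}\le C\eps^{3/2}/j,\qquad\|u(t_*)\|\ge(j^2/C-C)\,\eps^{3/2}.
$$
The claim follows by letting $j=j(\eps)$ tend to infinity sufficiently slowly.

{\bf The media.} Let $b=1$ and $a=1+\tau\cos x$ with small $\tau>0$, and let $l\in[1/3,1/2]$. Put $\lambda_0(k)=k^2+k^4$. Up to $O(\tau^2)$, the two lowest eigenvalues of $L_l$ are those of the compression to the modes $e^{ilx}$ and $e^{i(l-1)x}$. Its off-diagonal entries are $\tau l(l-1)/2$. So the lowest eigenvalue $\omega(l)^2$ is simple on the whole interval. It is even about $l=1/2$, whence $\omega'(1/2)=0$.

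As $\tau\to0$ we have $\sigma\to1$ and $\omega'(1/3)\to(\sqrt{\lambda_0})'(1/3)>1$. Thus the analytic function $\omega'-\sigma$ has an isolated zero $l\in(1/3,1/2)$ at which it changes sign. The second condition in \eqref{LS} holds for small $\tau$, because
$$
\lambda_0(1-2l)<4\lambda_0(l)<\lambda_0(2l)\le\lambda_0(2l+j)\qquad(j\in\mathbb Z,\ j\ne-1).
$$

Next, $|w|$ is not constant for small $\tau$. Otherwise, along a sequence $\tau\to0$, we would have $l\to l_*$, and $w$ would converge in $H^2_{\rm loc}$ to a lowest Bloch wave of the homogeneous medium with constant modulus. Such a wave is a multiple of $e^{\pm il_*x}$. The formula $(\omega^2)'=2\operatorname{Im}\langle aw_x\overline w+2bw_{xx}\overline{w_x}\rangle$ would then give $|\omega'(l)|\to(\sqrt{\lambda_0})'(l_*)>1$. This contradicts $\omega'(l)=\sigma$.

Since $q_0$ is close to $1$, it follows that $\Gamma$ is a nonzero linear functional of $c$. So $\Gamma\ne0$ for smooth $c$ arbitrarily close to $1$. The sign change, the simplicity, and the last two conditions in \eqref{LS} persist under perturbations of $(a,b,c)$ which are small in $L^\infty$. \qed

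\subsection{Proof of Theorem \ref{thF} b)}

In even media $\Gamma$ vanishes, and we use an explosive second harmonic resonance instead.

{\bf The media.} For small $\tau>0$ let
$$
a=a_0+\tau(\cos4x+\cos6x),\qquad b=1,\qquad c=1+\tau(\cos x-\cos3x).
$$
For $\tau=0$ the eigenvalues of $L_0$ are $\lambda_k=a_0k^2+k^4$. For $k=2,3$ the perturbation shifts the even eigenvalue by $-\tau k^2/2+O(\tau^2)$ and the odd one by $\tau k^2/2+O(\tau^2)$, so they become simple. At $\tau=0$ we have $4\lambda_2-\lambda_3=7a_0-17$. By the implicit function theorem there is an $a_0=17/7+O(\tau)$ for which the two even eigenvalues equal $\omega^2$ and $4\omega^2$.

In the limit $\tau\to0$ the numbers $7\lambda_k$ for $k=2,3,4,5$ are $180$, $720$, $2064$, $4800$. Hence $9\omega^2$ and $16\omega^2$ are not eigenvalues for small $\tau$.

The real even eigenfunctions are $w_1=\sqrt2\cos2x+O(\tau)$ and $w_2=\sqrt2\cos3x+O(\tau)$. Since $a$ has period $\pi$, the function $w_1$ is $\pi$-periodic and $w_2$ is $\pi$-antiperiodic. So the constant part of $c$ does not contribute to
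\begin{align*}
\gamma_1&=\langle c\,w_1'(w_1w_2)'\rangle=-\tfrac3{\sqrt2}\,\tau+O(\tau^2),\\
\gamma_2&=\langle c\,w_2'(w_1^2)'\rangle=3\sqrt2\,\tau+O(\tau^2).
\end{align*}
We fix a small $\tau$, so that $\gamma_1\gamma_2<0$.

{\bf The solutions.} Let $\eta>0$ be small, $\xi=\eta^{5/6}$, $X=\xi x$, and $T=\eta t$. We take $\tilde z=\eta y_1+\eta^2y_2+\eta\xi y_3$, where
\begin{gather*}
y_1=\psi_1(X,T)\zeta_1e^{-i\omega t}+\psi_2(X,T)\zeta_2e^{-2i\omega t}+\mathrm{c.c.},\\
(\p_t-\cA)y_2=-\p_Ty_1+Q(y_1,y_1),\qquad(\p_t-\cA)y_3=\cA'\p_Xy_1 .
\end{gather*}
The equation for $y_3$ is solvable, since simple eigenvalues at $l=0$ have zero group velocity. In the equation for $y_2$ the third and fourth harmonics are not resonant. The zeroth harmonic is solvable, since $\langle cq_0\p_x(w_j^2)\rangle=0$ by parity. By \eqref{solv} the remaining conditions are
$$
\p_T\psi_1=-i\frac{\gamma_1}\omega\,\overline{\psi_1}\psi_2,\qquad\p_T\psi_2=-i\frac{\gamma_2}{4\omega}\,\psi_1^2 .
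$$
They are solved by
$$
\psi_1=\frac{2\omega}{\sqrt{-\gamma_1\gamma_2}}\,f,\qquad\psi_2=\frac{i\omega}{\gamma_1}\,f,\qquad f=\frac{f_0(X)}{1-Tf_0(X)}.
$$
We choose $f_0\in C_0^\infty$ with $0\le f_0\le1$ and $f_0=1$ on $[0,1]$.

Let $K=\eta^{-\gamma_0}$ with small $\gamma_0>0$, and let $t_*=(1-1/K)/\eta$. On $[0,t_*]$ we have $f\le1/(1-T)\le K$, and each derivative of $f$ is bounded by a power of $K$. The functions $y_2$ and $y_3$ are $f^2$ and $f_X$, respectively, times smooth periodic functions of $(x,t)$. Hence the residual and its first derivative are $O(\eta\xi^2K^C)$, and they are supported in $|x|\lesssim1/\xi$. In Lemma \ref{lemG} we therefore have
$$
R\lesssim\xi^{3/2}K^C=\eta^{5/4}K^C,\qquad S\lesssim\ln K+\xi K^C .
$$
These constants do not depend on $\gamma_0$. So for small $\gamma_0$ the lemma applies and gives $\|z-\tilde z\|_{1/2}\le\eta$.

Pick $t_\eps\in[t_*-2\pi/\omega,t_*]$ with $e^{-i\omega t_\eps}=1$. Since $\eta\xi^{-1/2}=\eta^{7/12}$,
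$$
\|z(0)\|_{H^k\times H^k}\lesssim\eta^{7/12},\qquad\|u(t_\eps)\|\gtrsim K\eta^{7/12}.
$$
Define $\eps$ by $\eps^{3/2}=K^{1/2}\eta^{7/12}$. Then $K^{1/2}=\eps^{-s_0}$ with a fixed $s_0>0$, and $\eps^3t_\eps\le K\eta^{1/6}\to0$. \qed

\section{Discussion}

The positive results rely on the symmetry of the operator $B(u)$. They need neither a conserved energy nor any information about resonances, which is why they hold in every medium. The higher Bloch bands stay harmless because the data in \eqref{init} hardly excite them. Theorem \ref{thF} shows what can happen otherwise. In particular, in a medium without reflection symmetry a short wave can drive the long waves through the term $\Gamma|\psi|^2$, which carries no derivative and has no counterpart for constant coefficients.

What fails in $L^2$ is stability, and not the existence of solutions which follow a given KdV wave. Let $\alpha=2$, $\mu\ne0$, and $A_\pm(0)\in L^2$. The KdV flow is global and continuous in $L^2$ and preserves $H^4$ \cite{Bo}. Applying Theorem \ref{thK} to smooth approximations of $A_\pm(0)$ and using a diagonal argument, we find for every $T_0$ solutions with
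$$
\sup_{t\in[0,T_0/\eps^3]}\|z(t)-Z_\app(t)\|_{L^2\times L^2}=o(\eps^{3/2}).
$$

Several questions remain open. In the KdV regime, perturbations of size $\eps^{3+\kappa}$ are harmless in every medium, while perturbations of size $\eps^{3/2+s_0}$ can destroy the approximation. We have not determined the threshold between these exponents. We do not know whether the corrector in \eqref{init}, which has size $\eps^{5/2}$, may be omitted. Finally, the rescaled data in Theorem \ref{thF} depend on $\eps$, as is allowed in \cite{HY,HJ}. We have not constructed a single $L^2$ profile for which the limit fails.

\appendix

\section{Local existence and the energy identities}\label{appA}

The operator $\cA z=(v_x,B(0)u_x)$ with domain $\cX^1$ is skew-symmetric in $\cX^0$ for the scalar product $(u,u')+(B(0)^{-1}v,v')$. The equations $(1\pm\cA)z=f$ reduce to $u-\p_xB(0)u_x=f_1\mp\p_xf_2$, which the Lax-Milgram theorem solves in $H^2$. Hence $\cA$ is skew-adjoint. By interpolation, $\cX^{1/2}$ is the domain of $|\cA|^{1/2}$, so $e^{t\cA}$ is a uniformly bounded strongly continuous group on $\cX^{1/2}$. The domain of its generator is
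$$
\mathcal D=\{z\in\cX^1:\ v\in H^2,\ B(0)u_x\in L^2\}.
$$
It is dense in $\cX^1$ and contains every $z\in\cX^1$ with $\cN(z)<\infty$.

The bilinear map $Q(z,z')=(0,c\,\p_x(uu'))$ is bounded on $\cX^{1/2}$. By \cite[Section 6.1]{Pa}, \eqref{sys} has unique maximal mild solutions in $\cX^{1/2}$. They depend continuously on the data and can be continued as long as they stay bounded. If $z(0)\in\mathcal D$, then $z\in C(\mathcal D)\cap C^1(\cX^{1/2})$ on the whole interval of existence, and we call $z$ \emph{classical}.

Let $z$ be classical. Then $t\mapsto B(u)$ is $C^1$ with values in the bounded operators from $H^1$ to $H^{-1}$, which justifies the formula for $\dot E_0$. Now let $(w,y)\in C(\mathcal D)\cap C^1(\cX^{1/2})$ and $\phi\in C^1(L^2)$. Then $y_{xx}$, $y_t$, $w_{xt}$, and $B(u)w_x$ are continuous with values in $L^2$, which justifies \eqref{E1}. This covers every application in Lemma \ref{lemE} except the one to $z_t$.

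The function $z_t$ is the mild solution of the linear equation $\zeta_t=\cA\zeta+2Q(z,\zeta)$, whose coefficient is $C^1$ in time. For $\zeta(0)\in\mathcal D$ its solutions are classical. For them, the identities for $E_0$ and $E_1$ bound $\|\zeta(t)\|_1$ by a multiple of $\|\zeta(0)\|_1$ on $[0,t_1]$. By density, data in $\cX^1$ give solutions in $C(\cX^1)$ which satisfy \eqref{E1} in integrated form. If $\cN(z(0))<\infty$, then $z_t(0)=(v_x,p)(0)\in\cX^1$, so this applies to $z_t$.

\end{document}
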